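\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\hG}{\widehat{\mathbb{G}}}

\title[Reflexive cycles are S\l upecki]{A short proof that \\ reflexive cycles are S\l upecki}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Larivi\`ere, Larose and Pazmi\~no Pullas showed that on a reflexive cycle with at least 4 vertices, however its edges are oriented, every surjective polymorphism is essentially unary. We give a short, elementary and self-contained proof.
\end{abstract}

\maketitle

\section{Introduction}

The complexity of the quantified constraint satisfaction problem over a finite relational structure is governed by the surjective polymorphisms of the structure \cite{BBCJK}. At one extreme lie the {\em S\l upecki} structures, for which each surjective polymorphism depends on a single variable; see \cite{KLP} for a study of this property among reflexive digraphs. Here we consider reflexive cycles, in which each edge may point either way or both ways. Our purpose is to give a short proof of the following result of Larivi\`ere, Larose and Pazmi\~no Pullas.

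\begin{theorem}[\cite{LLP}] \label{theorem-main}
Every reflexive cycle with $n \geq 4$ vertices is S\l upecki.
\end{theorem}

Crowns had been treated earlier by Demetrovics and R\'onyai \cite{DR}, and directed cycles by Fearnley \cite{F}. The only previous proof of the general case that we know of is the one in \cite{LLP}. It uses the relational description of the S\l upecki clone to restrict a polymorphism to a product of proper subpaths of the cycle. Such a product can sometimes be mapped onto the cycle, and a long analysis of words, resting on path duality, determines when this happens. The cycles for which it does are then handled by a criterion from \cite{KLP}, which in turn depends on a homotopy-theoretic theorem of Larose \cite{L}.

We use none of these results. Our plan is to keep the whole power $\bbG^k$ of the cycle $\bbG$ as the domain. First we show that a polymorphism which is not essentially unary factors through the infinite path $\hG$ that covers $\bbG$ (Proposition \ref{prop-lift}). Then we show that a homomorphism from $\bbG^k$ to $\hG$ takes at most $n-1$ values (Proposition \ref{prop-short}). The second step is easy because in $\bbG^k$, unlike in a product of subpaths, each coordinate is free to take the shorter way around the cycle.

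Several ingredients come from earlier work. The cover $\hG$ and the language of words are taken from \cite{LLP}, where maps from products of paths are lifted to $\hG$. Lemma \ref{lemma-alternating} is a variant of the estimates on alternating words used for a special family of cycles in \cite[Section 5]{LLP}, and a word of length $n-2$ is used much as in our last step in a commented-out passage of the arXiv source of that paper. Winding numbers of a polymorphism in each variable were used by Krokhin and Opr\v{s}al \cite{KO} for loopless odd cycles. The end of the proof of Proposition \ref{prop-lift} is a direct form of the fact that an automorphism of $\bbG$ is isolated among its endomorphisms \cite{L}, which is put to the same use in \cite{KLP}. What is new is the reduction to Proposition \ref{prop-short} and that proposition itself, which together make a classification of cycles unnecessary.

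\section{Preliminaries: notation and basic facts}

\subsection{Reflexive digraphs}

All our digraphs are {\em reflexive}: every vertex carries a loop. We write $x \to y$ when $(x,y)$ is an arc, and call $x$ and $y$ {\em adjacent} if $x \to y$ or $y \to x$; thus each vertex is adjacent to itself. An {\em edge} is a pair of distinct adjacent vertices, and it is {\em symmetric} if both arcs are present. A {\em walk of length $l$} is a sequence $x_0,\dots,x_l$ in which consecutive vertices are adjacent; it is {\em directed} if $x_{i-1} \to x_i$ for all $i$. A digraph is {\em connected} if any two vertices are joined by a walk.

A {\em homomorphism} is a map on vertices that sends arcs to arcs. In the power $\bbH^k$ of a digraph $\bbH$, we have $x \to y$ when $x_i \to y_i$ in every coordinate. A {\em polymorphism} of $\bbH$ is a homomorphism $f:\bbH^k \to \bbH$, and it is {\em essentially unary} if it has the form $f(x)=g(x_i)$ for some index $i$ and some endomorphism $g$.

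From now on we fix $n \geq 4$ and a reflexive {\em $n$-cycle} $\bbG$, that is, a digraph on $\bbZ_n$ in which $a$ and $b$ are adjacent exactly when $b-a \in \{-1,0,1\}$. Thanks to the loops, changing one coordinate of a tuple by $\pm 1$ gives an adjacent tuple, so all powers of $\bbG$ are connected. We write $\pi$ for reduction modulo $n$, both of integers and of tuples of integers.

\begin{definition}
The {\em universal cover} $\hG$ is the digraph on $\bbZ$ in which $a \to b$ if and only if $|a-b| \leq 1$ and $\pi(a) \to \pi(b)$ in $\bbG$.
\end{definition}

The map $\pi:\hG^k \to \bbG^k$ is a homomorphism, and every arc of $\bbG^k$ is the image of an arc of $\hG^k$.

\subsection{Words}

Our words are on the alphabet $\{+,-\}$. A word is {\em alternating} if consecutive letters differ. There are two alternating words of each positive length, and they disagree in every position.

\begin{definition}
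For a word $W=w_1\cdots w_l$ and vertices $x,y$ of a digraph, $x\,W\,y$ means that there is a walk $x=x_0,\dots,x_l=y$ with $x_{i-1} \to x_i$ whenever $w_i$ is $+$, and $x_i \to x_{i-1}$ whenever $w_i$ is $-$.
\end{definition}

The following facts will be used without further comment.

\begin{lemma} \label{lemma-words}
Let $V$ and $W$ be words.
\begin{enumerate}
\item If $x\,W\,y$ and $h$ is a homomorphism, then $h(x)\,W\,h(y)$.
\item If $x_i\,W\,y_i$ in $\bbG$ for all $i$, then $x\,W\,y$ in $\bbG^k$.
\item If $x\,W\,y$, then $x\,WV\,y$.
\item If $x$ and $y$ are adjacent, then $x\,({+}{-})\,y$ and $x\,({-}{+})\,y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) and (2) follow from the definitions. For (3), wait on the loop at $y$. For (4), one of the two letters allows a step from $x$ to $y$; spend the other on a loop.
\end{proof}

\section{Lifting to the universal cover}

The aim of this section is the following factorisation.

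\begin{prop} \label{prop-lift}
If a polymorphism $f:\bbG^k \to \bbG$ is not essentially unary, then $f=\pi \circ h$ for some homomorphism $h:\bbG^k \to \hG$.
\end{prop}

We begin with a discrete version of the usual lifting lemma for covering spaces.

\begin{lemma} \label{lemma-lift}
For every homomorphism $g:\hG^k \to \bbG$ there is a homomorphism $F:\hG^k \to \hG$ with $\pi \circ F=g$.
\end{lemma}

\begin{proof}
For adjacent vertices $x,y$ of $\hG^k$, let $\delta(x,y)$ be the integer in $\{-1,0,1\}$ that reduces to $g(y)-g(x)$ modulo $n$. Then $\delta(y,x)=-\delta(x,y)$, and
\begin{equation} \label{eq-triangle}
\delta(x,y)+\delta(y,z)=\delta(x,z) \quad \text{whenever $x,y,z$ are pairwise adjacent,}
\end{equation}
because the two sides are congruent modulo $n$ and differ by at most $3<n$.

Call a walk in $\hG^k$ a {\em grid walk} if each step changes a single coordinate by $\pm1$. Every unit square of the grid $\bbZ^k$ has two opposite corners that are adjacent: choose an arc in each of the two coordinates that vary, and go from the two tails to the two heads. By \eqref{eq-triangle}, applied on both sides of this diagonal, the sum of $\delta$ around the square is $0$. Hence the sum of $\delta$ along a grid walk is unchanged if we swap two consecutive steps in different coordinates, or cancel two consecutive opposite steps. It therefore depends only on the endpoints of the walk. Choose an integer $F(0)$ that reduces to $g(0)$, and let $F(x)$ be $F(0)$ plus the sum of $\delta$ along a grid walk from $0$ to $x$. Then $\pi \circ F=g$.

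Now let $x \to y$, and put $z^j=(y_1,\dots,y_j,x_{j+1},\dots,x_k)$ for $0 \leq j \leq k$. Apart from repetitions these points form a grid walk from $x$ to $y$, and $z^i \to z^j$ whenever $i \leq j$. Repeated use of \eqref{eq-triangle} gives
$$F(y)-F(x)=\sum_{j=1}^k \delta(z^{j-1},z^j)=\delta(x,y).$$
Thus $|F(y)-F(x)| \leq 1$, and since $g(x) \to g(y)$ we get $F(x) \to F(y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-lift}]
By Lemma \ref{lemma-lift} there is a homomorphism $F:\hG^k \to \hG$ with $\pi \circ F=f \circ \pi$. Let $e_1,\dots,e_k$ be the unit vectors of $\bbZ^k$. The difference
$$D_i=F(x+ne_i)-F(x)$$
is a multiple of $n$, and it changes by at most $2$ when $x$ moves by a unit vector. So it does not depend on $x$. If all the $D_i$ are $0$, then $h(\pi(x))=F(x)$ defines the required homomorphism $h$.

Suppose instead that, say, $D_1 \neq 0$; we show that $f$ depends only on its first variable. For every $x$, the non-zero multiple $D_1$ of $n$ is the sum of the $n$ increments of $F$ along $x,x+e_1,\dots,x+ne_1$, each of which lies in $\{-1,0,1\}$. Hence $D_1=\varepsilon n$ with $\varepsilon=\pm1$, and all these increments equal $\varepsilon$. Therefore
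$$f(t,u)=\varepsilon t+f(0,u) \qquad (t \in \bbZ_n,\ u \in \bbZ_n^{k-1}).$$

Let $u \to v$ in $\bbG^{k-1}$, and let $c=f(0,v)-f(0,u) \in \{-1,0,1\}$. The endomorphism $t \mapsto f(t,u)$ is bijective, so it permutes the finitely many arcs of $\bbG$. Thus any arc $a \to b$ is the image of some arc $s \to t$, and then
$$a=f(s,u) \to f(t,v)=b+c.$$
So $a \to b$ implies $a \to b+c$. Applying this twice to the loop at $0$ gives $0 \to 2c$. Since $n \geq 4$, the vertices $\pm2$ are not adjacent to $0$, so $c=0$. As $\bbG^{k-1}$ is connected, $f(0,u)$ is independent of $u$, and $f$ is essentially unary, contrary to the hypothesis.
\end{proof}

\section{Polymorphisms that lift are not surjective}

It remains to bound the image of the map $h$.

\begin{prop} \label{prop-short}
A homomorphism $h:\bbG^k \to \hG$ takes at most $n-1$ values.
\end{prop}

We do this by finding short words that join all pairs of vertices. For each even $n$, one cycle has to be set aside.

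\begin{definition}
The cycle $\bbG$ is a {\em diamond} if it has no symmetric edge and is the union of two directed paths of length $n/2$ from a vertex $s$ to a vertex $t$.
\end{definition}

\begin{lemma} \label{lemma-alternating}
If $\bbG$ is not a diamond and $W$ is an alternating word of length $n-1$, then $a\,W\,b$ for all vertices $a,b$ of $\bbG$.
\end{lemma}

\begin{proof}
Let $d \leq n/2$ be the distance between $a$ and $b$ on the undirected cycle. If $2d \leq n-1$, follow a shortest path, spending two letters on each edge, and then wait at $b$.

Otherwise $n=2d$, and $\bbG$ consists of two paths of length $d$ between $a$ and $b$. Reversing a walk exchanges the two alternating words of length $2d-1$, so after swapping $a$ and $b$ if necessary we may assume that $W$ starts with $+$. On one of the two paths, say $a=a_0,\dots,a_d=b$, there is a forward arc $a_{j-1} \to a_j$; for if not, $\bbG$ would be a diamond with $s=b$ and $t=a$. Write
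$$W=({+}{-})^{j-1}\,{+}\,({-}{+})^{d-j}.$$
Spend the single letter $+$ on that arc, and two letters on each of the other edges of the path.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-short}]
(i) Suppose that $\bbG$ is a diamond. Let $m=n/2$, $\bar s=(s,\dots,s)$ and $\bar t=(t,\dots,t)$. Every vertex $z$ of $\bbG^k$ satisfies $\bar s\,(+)^m\,z$ and $z\,(+)^m\,\bar t$, since this holds in each coordinate. So $h(z)$ lies on a directed walk from $h(\bar s)$ to $h(\bar t)$. As $\hG$ has no symmetric edge, such a walk never turns back, and hence $h(z)$ lies between $h(\bar s)$ and $h(\bar t)$. Moreover $\bar s\,(+)^m\,\bar t$ gives $|h(\bar t)-h(\bar s)| \leq m$. Thus $h$ takes at most $m+1 \leq n-1$ values.

(ii) Suppose that $\bbG$ is not a diamond, and that $h$ takes at least $n$ values. Since $\bbG^k$ is connected, the image of $h$ is an interval, so there are $x,y$ and $r$ with $h(x)=r$ and $h(y)=r+n-1$. By Lemma \ref{lemma-alternating}, applied in each coordinate, both alternating words $W$ of length $n-1$ satisfy $x\,W\,y$, and hence $h(x)\,W\,h(y)$. But the only walk of length $n-1$ from $h(x)$ to $h(y)$ is $r,r+1,\dots,r+n-1$. The two words disagree in every position, so all edges of this walk are symmetric. Its image under $\pi$ is a path of symmetric edges through all $n$ vertices of $\bbG$.

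Let $V$ be any word of length $n-2$ that starts with ${+}{-}$; there is one because $n \geq 4$. Then $a\,V\,b$ for all vertices $a,b$ of $\bbG$. Indeed, if $a$ and $b$ are the two ends of the path just found, they are adjacent in $\bbG$ and the first two letters suffice. Otherwise they are joined by at most $n-2$ symmetric edges, each of which can be crossed with either letter. It follows that $x\,V\,y$, and so $n-1=h(y)-h(x) \leq n-2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
Let $f$ be a polymorphism of $\bbG$ that is not essentially unary. By Proposition \ref{prop-lift}, $f=\pi \circ h$ for a homomorphism $h:\bbG^k \to \hG$. By Proposition \ref{prop-short}, $h$ takes at most $n-1$ values. Hence $f$ is not surjective.
\end{proof}

\end{document}
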